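# Commutative rings have nullary unification, and the unification type of every variety of rings

Claude

*Autonomous unpublished manuscript*

**Abstract.** Burris and Lawrence proved in 1990 that unification in commutative rings is not finitary, which left two possible types: infinitary and nullary. We prove that it is nullary, already for the single equation $x_1x_4-x_2x_3=1$. We then determine the type of every variety of associative rings with identity. A variety is unitary if the Jacobson radical of each of its finite members has square zero, and it is nullary otherwise.

## 1. Introduction

Rings are associative and have an identity. Subrings and homomorphisms preserve the identity unless they are called non-unital. We write $J(R)$ for the Jacobson radical.

Let $\mathcal V$ be a variety of rings, and let $F(X)$ be its free ring on a finite set $X$. A *unification problem* $\Gamma$ is a finite system of polynomial equations in unknowns $x_1,\dots,x_n$. A *unifier* is a solution $u\in F(X)^n$, for some $X$. We write $u\preceq v$, and call $u$ an *instance* of $v$, if a homomorphism between the free rings sends $v$ to $u$. This is elementary unification with the usual, restricted, instantiation preorder [3].

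A set of unifiers is *complete* if every unifier is an instance of a member. It is *minimal* if distinct members are incomparable. A solvable problem is *unitary*, *finitary* or *infinitary* if it has a minimal complete set whose size is one, finite and greater than one, or infinite, respectively. It is *nullary* if it has no minimal complete set. The type of $\mathcal V$ is the last type in this list that occurs among its problems. The same definitions apply to varieties of algebras over a commutative ring.

### Previous results

Burris and Lawrence [6] proved that commutative rings are infinitary or nullary. The survey [3] records this lower bound, and to my knowledge the exact type has remained open. Franzen [8] proved nullarity for the different theory of commutative semirings.

On the positive side, Boolean rings are unitary [11]. So are varieties generated by primal algebras [13] and, more generally, discriminator varieties [5]. The latter include the varieties of rings satisfying $x^n=x$ with $n\ge2$. For free nilpotent groups, Albert and Lawrence [1] proved that each problem is unitary or nullary.

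### New results

**Theorem 1.** *Let $C$ be any nonzero commutative ring. In the variety of commutative $C$-algebras, the equation*
$$x_1x_4-x_2x_3=1$$
*is nullary. In particular, the theory of commutative rings is nullary. For $C=\mathbb Z$, every unifier of this equation has a strictly more general unifier.*

By contrast, Vaserstein [16] found a single polynomial solution of this equation that specializes to all of its *integer* solutions.

**Theorem 2.** *Let $\mathcal V$ be any variety of rings. If $J(R)^2=0$ for every finite $R\in\mathcal V$, then $\mathcal V$ is unitary. Otherwise $\mathcal V$ is nullary.*

Thus the variety of all rings is nullary, and no variety of rings is finitary or infinitary.

**Corollary 3.**

1. *A variety of commutative rings is unitary if and only if it satisfies $(x^n-x)(y^n-y)=0$ for some $n\ge2$.*
2. *A finite ring generates a unitary variety if and only if each of its nilpotent non-unital subrings has zero multiplication. In particular, $\mathbb Z/m$ does so exactly when $m$ is cube-free, and $M_k(\mathbb F_q)$ does so exactly when $k\le2$.*

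### Method

We follow the strategy by which Cabrer [7, §§3–4], building on Ghilardi [9] and Baader [2], classified the varieties of pseudocomplemented distributive lattices. First, a product construction merges any two unifiers into one. Second, one finds unifiers whose generalizations must be arbitrarily large.

For rings, Cabrer's product of posets is replaced by matrix multiplication (§3) or by gluing along an idempotent (§4). The size bound comes from $K_2$ in §3 and from counting in §5. The idea of using $K_2$ is taken from van der Kallen's proof [10] that $SL_3(\mathbb C[t])$ is not boundedly generated by elementary matrices.

Besides standard facts about finite rings, we use three classical results of $K$-theory, stated in §3, and Shirshov's theorem, stated in §4.

## 2. A criterion for nullarity

The following is a form of Baader's criterion [2]. A set of unifiers is *directed* if any two members have an upper bound in the set.

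**Lemma 2.1.** *Let $\mathcal D$ be a nonempty, upward closed, directed set of unifiers of $\Gamma$. If $\mathcal D$ has no greatest element, then $\Gamma$ is nullary.*

*Proof.* Suppose $\mathcal M$ is a minimal complete set. Since $\mathcal D$ is nonempty and upward closed, there is $u\in\mathcal M\cap\mathcal D$. Given $v\in\mathcal D$, directedness and completeness give $u'\in\mathcal M$ above both $u$ and $v$. By minimality $u'=u$. Hence $u$ is greatest in $\mathcal D$, a contradiction. ∎

In particular, a solvable problem whose unifiers are directed is unitary or nullary. Such a problem is unitary as soon as it has a finite complete set.

## 3. The determinant equation

For a commutative ring $R$, let $\mathrm{St}(R)$ be the stable Steinberg group, with generators $x_{ij}(a)$. It is functorial in $R$. Sending $x_{ij}(a)$ to the elementary matrix $E_{ij}(a)$ defines a homomorphism $\mathrm{St}(R)\to SL(R)=\bigcup_n SL_n(R)$, whose kernel is $K_2(R)$. We use the following facts, for a field $\kappa$.

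**(K1)** (Bass–Heller–Swan [4].) The map $\mathrm{St}(\kappa[t_1,\dots,t_N])\to SL(\kappa[t_1,\dots,t_N])$ is surjective.

**(K2)** (Quillen [14, §6].) The map $K_2(\kappa)\to K_2(\kappa[t_1,\dots,t_N])$ is an isomorphism.

**(K3)** (Matsumoto; see [12, §§9, 11].) For a field $K$, the abelian group $K_2(K)$ is presented by the symbols $\{s,t\}$, with $s,t\in K^\times$, subject to bimultiplicativity and $\{s,1-s\}=1$ for $s\ne1$.

In $\mathrm{St}(K)$ the symbol is $\{s,t\}=h_{12}(st)h_{12}(s)^{-1}h_{12}(t)^{-1}$, where
$$h_{12}(s)=w_{12}(s)w_{12}(-1),\qquad w_{12}(s)=x_{12}(s)x_{21}(-s^{-1})x_{12}(s).$$
So a symbol is a product of 18 elements of the form $x_{12}(\cdot)$ or $x_{21}(\cdot)$. If $K\supseteq\kappa$, then (K3) gives a homomorphism
$$\operatorname{dlog}\colon K_2(K)\to\textstyle\bigwedge^2_K\Omega_{K/\kappa},\qquad \{s,t\}\mapsto \dfrac{ds}{s}\wedge\dfrac{dt}{t},$$
where $\Omega_{K/\kappa}$ is the space of Kähler differentials. It vanishes on the image of $K_2(\kappa)$.

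Our sequence of unifiers is
$$e_n=\prod_{i=1}^n\begin{pmatrix}1&a_i\\0&1\end{pmatrix}\begin{pmatrix}1&0\\b_i&1\end{pmatrix},$$
where the $a_i,b_i$ are independent variables.

**Proposition 3.1.** *Let $u\in SL_2(\kappa[t_1,\dots,t_N])$. Suppose a $\kappa$-algebra homomorphism $h\colon\kappa[t_1,\dots,t_N]\to\kappa[a_1,b_1,\dots,a_n,b_n]$ sends $u$ to $e_n$, where $n\ge18r$. Then $N\ge2r$.*

*Proof.* By (K1), lift $u$ to $\tilde u\in\mathrm{St}(\kappa[t_1,\dots,t_N])$. Put $\tilde e=\prod_i x_{12}(a_i)x_{21}(b_i)$. Both $h(\tilde u)$ and $\tilde e$ lift $e_n$. By (K2),
$$h(\tilde u)=\tilde e\,c$$
for some $c$ coming from $K_2(\kappa)$.

Let $K=\kappa(s_1,\dots,s_{2r})$ be a rational function field, and put
$$\xi=\prod_{i=1}^r\{s_{2i-1},s_{2i}\}\in K_2(K).$$
This is a product of $18r$ elements $x_{12}(\cdot)$ or $x_{21}(\cdot)$. Padding with zero arguments, we obtain a $\kappa$-algebra homomorphism $\alpha\colon\kappa[a_1,b_1,\dots,a_n,b_n]\to K$ with $\alpha(\tilde e)=\xi$.

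Let $\beta_j=\alpha h(t_j)$ and $K_0=\kappa(\beta_1,\dots,\beta_N)\subseteq K$. The image of $\tilde u$ in $\mathrm{St}(K_0)$ maps to $\xi c$ in $\mathrm{St}(K)$. Its matrix is therefore the identity, so it lies in $K_2(K_0)$. By (K3), $\xi c$ is a product of symbols with entries in $K_0$. Hence
$$\sum_{i=1}^r\frac{ds_{2i-1}\wedge ds_{2i}}{s_{2i-1}s_{2i}}=\operatorname{dlog}(\xi c)\in\textstyle\bigwedge^2U,$$
where $U$ is the $K$-span of $d\beta_1,\dots,d\beta_N$.

Contracting an element of $\bigwedge^2U$ with any linear functional gives an element of $U$. Contracting the displayed form with the functionals $\partial/\partial s_j$ gives nonzero multiples of all of $ds_1,\dots,ds_{2r}$. Thus $2r\le\dim U\le N$. ∎

**Proof of Theorem 1.** The unifiers are the matrices in the groups $SL_2(C[X])$. Let $\mathcal D$ consist of those having the identity matrix $I$ as an instance. This set is upward closed and contains every $e_n$.

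It is also directed. Given $u,v\in\mathcal D$, rename variables so that they share none. Specializing one factor of $uv$ to $I$ gives the other factor. Hence $u,v\preceq uv$.

Suppose $u\in SL_2(C[t_1,\dots,t_N])$ were greatest in $\mathcal D$. Then every $e_n$ would be an instance of $u$. This remains true after reduction modulo a maximal ideal of $C$, contradicting Proposition 3.1. By Lemma 2.1, the equation is nullary.

Finally, let $C=\mathbb Z$ and let $u$ be any unifier. Elementary matrices generate $SL_2(\mathbb Z)$, so $u(0)^{-1}$ is an instance of some $e_n$. With disjoint variables, $u\preceq ue_n\in\mathcal D$. A directed set without a greatest element has no maximal element, so $u$ has a strict generalization. ∎

**Remark.** The same proof applies to commutative rings without identity. Use the equation $x_1+x_4+x_1x_4-x_2x_3=0$, whose unifiers correspond to the matrices $u\in SL_2(\mathbb Z[X])$ with $u(0)=I$.

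**Proposition 3.2.** *If a variety of rings $\mathcal V$ contains $\mathbb F_p[t]$ for some prime $p$, then it is nullary.*

*Proof.* Consider the system $AB=BA=I$, where $A$ and $B$ are $2\times2$ matrices of unknowns. Its unifiers correspond to matrices in the groups $GL_2(F(X))$. As above, those having $I$ as an instance form an upward closed directed set $\mathcal D$ containing every $e_n$. Suppose $u$ is greatest in $\mathcal D$.

The ring $\mathbb F_p[X]$ embeds in a direct power of the infinite domain $\mathbb F_p[t]$, so it belongs to $\mathcal V$. The resulting maps $F(X)\to\mathbb F_p[X]$ are compatible with substitutions. The image $\bar u$ of $u$ has constant determinant, since it is invertible. That constant is $1$, since $I$ is an instance of $\bar u$. Every $e_n$ is also an instance of $\bar u$, contradicting Proposition 3.1. Now apply Lemma 2.1. ∎

## 4. The remaining varieties have directed unification

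**Throughout §§4–6, $\mathcal V$ contains no ring $\mathbb F_p[t]$.**

We use Shirshov's theorem [15, §4.2] in the following form. Suppose a finitely generated algebra over a commutative ring $C$ satisfies a multilinear identity with some coefficient equal to $1$, and all its elements are integral over $C$. Then it is a finitely generated $C$-module.

**Lemma 4.1.** *For some $\mu\ge1$, the variety $\mathcal V$ satisfies $x^{2\mu}=x^\mu$ and, with $d=2\mu$,*
$$\sum_{\sigma\in S_d}x_{\sigma(1)}\cdots x_{\sigma(d)}=0.\tag{1}$$
*Every finitely generated ring in $\mathcal V$ is finite.*

*Proof.* Write $F(t)=\mathbb Z[t]/I$. By assumption, $I\not\subseteq p\mathbb Z[t]$ for every prime $p$. Thus $I\neq0$, and each $F(t)/pF(t)$ is finite.

The ideal $I$ is closed under substitution. Evaluating a nonzero member at an integer that is not a root shows that $I$ contains an integer $m\ge1$. Factoring $m$ gives a finite filtration of the additive group of $F(t)$ whose quotients are images of groups $F(t)/pF(t)$. Hence $F(t)$ is finite, and some power $t^\mu$ is idempotent.

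This gives the first identity, and (1) is its full linearization. The last assertion follows from Shirshov's theorem over $\mathbb Z/m$. ∎

If $e$ is an idempotent of $R\in\mathcal V$, then $eRe+(1-e)R(1-e)$ is a subring of $R$, and it is the direct product of its two summands. In particular, the ring $eRe$, with identity $e$, belongs to $\mathcal V$.

**Lemma 4.2.** *The unifiers of any problem are directed. Hence $\mathcal V$ is unitary or nullary.*

*Proof.* Let $u\in F(X)^n$ and $v\in F(Y)^n$ be unifiers, with $X\cap Y=\varnothing$. Take a new variable $t$, and put $F=F(X\cup Y\cup\{t\})$, $e=t^\mu$ and $e'=1-e$. Define homomorphisms
$$\alpha\colon F(X)\to eFe,\quad x\mapsto exe,\qquad\qquad\beta\colon F(Y)\to e'Fe',\quad y\mapsto e'ye'.$$
The tuple $\alpha(u)+\beta(v)$ solves the problem in the subring $eFe+e'Fe'$, and hence in $F$. The substitution $t\mapsto1$, $Y\mapsto0$ sends it to $u$. The substitution $t\mapsto0$, $X\mapsto0$ sends it to $v$. ∎

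## 5. A radical with nonzero square forces nullarity

**Proposition 5.1.** *If $J(R)^2\ne0$ for some finite $R\in\mathcal V$, then $\mathcal V$ is nullary.*

Passing to a direct factor, we may assume that the characteristic of $R$ is a power of a prime $p$. We fix $p$ throughout this section.

### Free local rings

Call a ring $A$ *$p$-local* if it is a finite member of $\mathcal V$ with a nilpotent ideal $\mathfrak m_A$ such that $A/\mathfrak m_A=\mathbb F_p$. Elements outside $\mathfrak m_A$ are units. Thus every homomorphism $h\colon A\to B$ of $p$-local rings satisfies $h^{-1}(\mathfrak m_B)=\mathfrak m_A$. The ring $\mathbb Z1+J(R)$ is $p$-local, and its maximal ideal has nonzero square.

For finite $X$, let $\mathfrak n$ be the kernel of $F(X)\to\mathbb F_p$, $X\mapsto0$. Put
$$L(X)=F(X)\Big/\bigcap_i\mathfrak n^i.$$
This ring is $p$-local. Its maximal ideal $\mathfrak m(X)$ is generated by $p$ and $X$. For every $p$-local $A$, each map $X\to\mathfrak m_A$ extends uniquely to a homomorphism $L(X)\to A$.

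For $X\subseteq Y$, the map $L(X)\to L(Y)$ is split injective. Let $L\in\mathcal V$ be the union of these rings over the finite subsets of a countably infinite set of variables, and let $\mathfrak m=\bigcup_X\mathfrak m(X)$. Any equality in $L$ remains true when elements of $\mathfrak m$ are substituted for the variables.

We write $L_N=L(t_1,\dots,t_N)$, with maximal ideal $\mathfrak m_N$.

**Lemma 5.2.** *Suppose $\mathcal V$ is unitary, and let $T\in\mathbb Z\langle x_1,\dots,x_n\rangle$ have zero constant term. There is $N\ge1$ such that, for every finite $X$, every solution of $T=0$ with entries in $\mathfrak m(X)$ is the image of a solution with entries in $\mathfrak m_N$ under a homomorphism $L_N\to L(X)$.*

*Proof.* The equation has the zero solution. It therefore has a most general unifier $u\in F(t_1,\dots,t_N)^n$, with $N\ge1$.

Write $F=F(X)$, and let $\pi\colon F\to L(X)$ be the quotient map. The map $F\to F/\mathfrak n$ splits off a factor of the semisimple ring $F/J(F)$, say $F/J(F)=\mathbb F_p\times S$. Lift $(1,0)$ to an idempotent $e\in F$. Then $eFe$ is $p$-local, and $exe$ lies in its maximal ideal for every $x\in X$. So there is a homomorphism
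$$s\colon L(X)\to eFe,\qquad x\mapsto exe.$$
The element $\pi(e)$ is an idempotent unit, so it equals $1$. Hence $\pi s$ is the identity.

Let $a$ be a solution with entries in $\mathfrak m(X)$. Since $T$ has no constant term, $s(a)$ is a solution in $F$. Thus $s(a)=h(u)$ for some homomorphism $h$, and $a=\pi h(u)$.

Write $\pi h(t_j)=c_j+b_j$, with $c_j\in\mathbb Z$ and $b_j\in\mathfrak m(X)$. Then $\pi h$ factors as
$$F(t_1,\dots,t_N)\xrightarrow{\ t_j\mapsto c_j+t_j\ }L_N\xrightarrow{\ t_j\mapsto b_j\ }L(X).$$
The image of $u$ in $L_N$ is the required solution. Its entries lie in $\mathfrak m_N$ because their images lie in $\mathfrak m(X)$. ∎

### Two properties of $L$

**Lemma 5.3.** *There is $k\ge1$ such that, for distinct variables $z_i$, we have $z_1\cdots z_{k+1}\ne0$, and $w=z_1\cdots z_k$ generates a nilpotent ideal of $L$.*

*Proof.* Some $p$-local ring has maximal ideal with nonzero square, so $z_1z_2\neq0$. If $\mathfrak m$ is nilpotent, take $k=1$.

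Otherwise every product of distinct variables is nonzero. Take $k=d$, with $d$ as in (1). We use a classical argument of Amitsur. Let $B$ be the non-unital subring generated by $z_1,\dots,z_d$. It is nilpotent. For $j>d$ and $1\le i\le d$, put $U_i=B^{j-i}LB^i$.

If $i>i'$, then $U_iU_{i'}\subseteq LB^jL$. Every non-identity permutation has an adjacent descent, so (1) gives
$$(B^{j-1}L)^dB^d=U_1\cdots U_d\subseteq LB^jL.$$
Since $B^{j-1}\subseteq B^d$, it follows that $(LB^{j-1}L)^{d+1}\subseteq LB^jL$. Descending from a value of $j$ with $B^j=0$, we find that $LB^dL$ is nilpotent. It contains $w$. ∎

Fix such $k$ and $w$, and put $q=k+1$. Using new variables $f_i$ and $g_{ij}$, define
$$y_r=\sum_{i=1}^r f_i\,g_{i1}\cdots g_{ik}.$$

**Lemma 5.4.** *Let $v\in\mathfrak m_N$. Suppose that, for infinitely many $r$, some homomorphism $L_N\to L$ sends $v$ to $y_r$. Then some automorphism of $L_N$ sends $t_1$ to $v$.*

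*Proof.* Represent $v$ by an integer polynomial
$$c_0+\sum_jc_jt_j+(\text{terms of degree at least }2).$$
Here $p\mid c_0$.

Suppose $p\nmid c_j$ for some $j\geq 1$. Consider the endomorphism sending $t_1$ to $v$, and $t_2,\dots,t_N$ to the variables other than $t_j$. Its image contains $p$, $v$ and those variables, which together span $\mathfrak m_N/\mathfrak m_N^2$. Since $\mathfrak m_N$ is nilpotent, the endomorphism is surjective. Since $L_N$ is finite, it is an automorphism.

It remains to rule out the case in which $p$ divides every $c_j$. Take a set $S$ of variables $s_{ij}$, with $1\le i\le D$ and $1\le j\le q$, and write $\mathfrak a=\mathfrak m(S)$. For $A\subseteq\{1,\dots,D\}^q$, put
$$y_A=\sum_{(i_1,\dots,i_q)\in A}s_{i_11}\cdots s_{i_qq}.$$
Each $y_A$ is a substitution instance of $y_r$ whenever $r\ge D^q$. Hence $y_A=v(b_1,\dots,b_N)$ for some $b_j\in\mathfrak a$.

The elements $y_A$ are pairwise distinct modulo $\mathfrak a^{q+1}$. Indeed, suppose $y_A\equiv y_{A'}$ and $(i_1,\dots,i_q)\in A\setminus A'$. Send each $s_{i_jj}$ to $z_j$ and all other variables to zero. With $\mathfrak b=\mathfrak m(z_1,\dots,z_q)$, this gives $z_1\cdots z_q\in\mathfrak b^{q+1}$. Substituting arbitrary elements of $\mathfrak b$ gives $\mathfrak b^q\subseteq\mathfrak b^{q+1}$. Since $\mathfrak b$ is nilpotent, $\mathfrak b^q=0$, contrary to Lemma 5.3.

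On the other hand, $p\in\mathfrak a$ divides every $c_j$. So the class of $v(b_1,\dots,b_N)$ modulo $\mathfrak a^{q+1}$ depends only on the classes of the $b_j$ modulo $\mathfrak a^q$. The $\mathbb F_p$-space $\mathfrak a^i/\mathfrak a^{i+1}$ is spanned by the products of $i$ elements of $S\cup\{p\}$, so its dimension is at most $(qD+1)^i$. Therefore
$$2^{D^q}\le|\mathfrak a/\mathfrak a^q|^N\le p^{\,Nq(qD+1)^{q-1}}.$$
This is false for large $D$. ∎

### Proof of Proposition 5.1

By Lemma 4.2, it suffices to derive a contradiction from the assumption that $\mathcal V$ is unitary.

Let $X_r=\{f_1,\dots,f_r\}$, and let $Y_r\supseteq X_r$ be the set of variables of $y_r$. Choose a word $\omega_r$ in the letters $X_r$, of maximal length subject to
$$\omega_rw\ne0.\tag{2}$$
Such a word exists and is nonempty, because $f_1w\ne0$ and $\mathfrak m(X_r)$ is nilpotent.

By maximality, $\omega_rf_iw=0$ for all $i\le r$. Substituting $z_j\mapsto g_{ij}$ in the $i$th equality and summing gives
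$$\omega_ry_r=0.\tag{3}$$

Let $z$ be another new variable.

**Claim.** *For each $j\ge1$ there is a noncommutative integer polynomial $T(x_1,\dots,x_l,Z)$, every monomial of which contains $Z$ at least $j$ times, with the following property. For infinitely many $r$ there is an $l$-tuple $a_r$ with entries in $\mathfrak m(X_r)$ such that*
$$\omega_rz=T(a_r,z).\tag{4}$$

For $j=1$, take $T=x_1Z$ and $a_r=\omega_r$.

Suppose the claim holds for $j$. Substituting $z\mapsto y_r$ in (4) and using (3), we get $T(a_r,y_r)=0$. Apply Lemma 5.2 to $T$. Since $L_N$ is finite, one solution $(u_1,\dots,u_l,v)$ with entries in $\mathfrak m_N$ serves for infinitely many of these $r$. That is, there are homomorphisms $h_r\colon L_N\to L(Y_r)$ with
$$h_r(u_1,\dots,u_l)=a_r,\qquad h_r(v)=y_r.$$
By Lemma 5.4, after applying an automorphism of $L_N$ we may assume that $v=t_1$.

Write $\bar t=(t_2,\dots,t_N)$, and represent $(u_1,\dots,u_l)$ by a tuple $U(t_1,\bar t)$ of integer polynomials. Then
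$$T(U(t_1,\bar t),t_1)=0\quad\text{in }L_N.\tag{5}$$

Let $\theta_r\colon L(Y_r)\to L(X_r)$ fix every $f_i$ and send all the $g$-variables to zero. It fixes $a_r$ and kills $y_r$. Put $b_r=\theta_rh_r(\bar t)$, a tuple with entries in $\mathfrak m(X_r)$. Applying $\theta_rh_r$ to $U(t_1,\bar t)$ gives
$$a_r=U(0,b_r).$$
Substituting $t_1\mapsto z$ and $\bar t\mapsto b_r$ in (5) gives $T(U(z,b_r),z)=0$.

Now define the integer polynomial
$$T'(\bar x,Z)=T(U(0,\bar x),Z)-T(U(Z,\bar x),Z).$$
Every monomial in each entry of $U(Z,\bar x)-U(0,\bar x)$ contains $Z$. Hence every monomial of $T'$ contains $Z$ at least $j+1$ times. Moreover,
$$T'(b_r,z)=T(a_r,z)=\omega_rz.$$
This proves the claim.

By Lemma 5.3, choose $j$ with $(LwL)^j=0$. Substituting $z\mapsto w$ in (4) gives
$$\omega_rw=T(a_r,w)\in(LwL)^j=0,$$
which contradicts (2). ∎

## 6. Square-zero radicals give most general unifiers

**Proposition 6.1.** *If $J(R)^2=0$ for every finite $R\in\mathcal V$, then $\mathcal V$ is unitary.*

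*Proof.* Let $\Gamma$ be a solvable problem in $n$ unknowns. We find $N$ such that every unifier is an instance of a unifier in $F(t_1,\dots,t_N)$. This ring is finite, so $\Gamma$ then has a finite complete set. Lemma 4.2 then gives a most general unifier.

**Step 1: a subring with boundedly many generators.** If $M_k(\mathbb F_q)\in\mathcal V$, the identity $x^{2\mu}=x^\mu$ gives $q\le2\mu$. Applied to a nilpotent Jordan block, it also gives $k\le\mu$. So there is a finite set $\mathcal S$ of representatives for the finite simple rings in $\mathcal V$.

Let $a\in F^n$ be a unifier, where $F=F(X)$. Write $F/J(F)$ as a product of members of $\mathcal S$. Call two coordinates equivalent if they have the same factor $S$ and the images of $a$ in $S^n$ agree. Let $D\subseteq F/J(F)$ be the subring of tuples that are constant on each equivalence class.

Then $D$ contains the image of $a$, and $D=S_1\times\dots\times S_s$ has one simple factor for each class. In particular,
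$$|D|\le c:=\prod_{S\in\mathcal S}|S|^{|S|^n}.$$

Let $P\subseteq F$ be the subring generated by the entries of $a$ and one preimage of each element of $D$. It is generated by $N=n+c$ elements, and $N$ does not depend on $a$. We have $J(P)=P\cap J(F)$ and $P/J(P)=D$. Furthermore:

**(a)** Each projection $P\to S_i$ extends to a homomorphism $F\to S_i$, by construction.

**(b)** If $\mathbb F_p\in\mathcal V$, then $D$ maps onto $\mathbb F_p$. Indeed, the free ring $F$ maps onto $\mathbb F_p$, so $\mathbb F_p$ is one of the factors.

Choose a surjection $\pi\colon G=F(t_1,\dots,t_N)\to P$. It suffices to find a subring of $G$ that $\pi$ maps isomorphically onto $P$. The preimage of $a$ in that subring is then a unifier with $a$ as an instance.

**Step 2: reduction to a kernel inside the radical.** Since the rings are finite, $\pi(J(G))=J(P)$. Also $G/J(G)=D\times D'$, with $\pi$ inducing the first projection.

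The prime field of each simple factor of $D'$ belongs to $\mathcal V$. By (b), there is therefore a homomorphism $D\to D'$. Replace $G$ by the preimage of its graph. This subring contains the old $J(G)$ and maps onto $D$, so it still maps onto $P$. We now have
$$G/J=D,\qquad K:=\ker\pi\subseteq J,\qquad J^2=0,$$
where $J=J(G)$.

**Step 3: lifting the semisimple part.** Write $S_i=M_{k_i}(\mathbb F_{p_i}[t]/(\phi_i))$, where $\phi_i\in\mathbb Z[t]$ is monic and irreducible modulo $p_i$. Put
$$W_i=M_{k_i}\big((\mathbb Z/p_i^2)[t]/(\phi_i)\big),\qquad W=\prod_iW_i.$$
The ideals of $W_i$ are $0$, $p_iW_i$ and $W_i$. We construct a homomorphism $\iota\colon W\to G$ lifting the quotient map $W\to D$.

Orthogonal idempotents and matrix units lift modulo a nilpotent ideal. So $G$ has a subring $\prod_iM_{k_i}(C_i)$ mapping factorwise onto $D$, where $C_i/J(C_i)=\mathbb F_{p_i}[t]/(\phi_i)$ and $J(C_i)^2=0$. In particular, $p_i^2=0$ in $C_i$.

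Let $\gamma\in C_i$ lift the class of $t$. Then $\phi_i(\gamma)^2=0$, and $\phi_i'(\gamma)$ is a unit commuting with $\gamma$. Hence $\gamma-\phi_i(\gamma)\phi_i'(\gamma)^{-1}$ is a root of $\phi_i$ lifting the class of $t$. These roots and the matrix units define $\iota$.

**Step 4: $\pi$ is injective on $\iota(W)$.** We have $\ker\iota\subseteq\ker\pi\iota\subseteq\prod_ip_iW_i$, and both kernels are sums of some of the ideals $p_iW_i$. It is enough to show that $\iota(p_iW_i)\neq0$ implies $\pi\iota(p_iW_i)\neq0$.

If $\iota(p_iW_i)\ne0$, then $W_i$ is a direct factor of $\iota(W)$, so $W_i\in\mathcal V$. By freeness, the map $F\to S_i$ in (a) lifts to a homomorphism $\lambda\colon F\to W_i$.

Let $1_i\in W$ be the identity of the factor $W_i$. The element $\lambda\pi\iota(1_i)$ is an idempotent congruent to $1$ modulo $p_i$, so it equals $1$. Therefore $\lambda\pi\iota(p_i1_i)=p_i\ne0$ in $W_i$, as required.

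**Step 5: splitting.** Since $J^2=0$, the ideal $J$ is a module over $D\otimes_{\mathbb Z}D^{\mathrm{op}}$. This ring is semisimple, because a tensor product of two finite fields is zero or a product of fields.

Both $K$ and $H=\iota(W)\cap J$ are submodules, and $H\cap K=0$ by Step 4. Choose a submodule $M\supseteq H$ with $J=K\oplus M$. Then $M$ is an ideal of $G$, so $G_0=\iota(W)+M$ is a subring. We have
$$G_0+K=\iota(W)+J=G,\qquad G_0\cap J=H+M=M.$$
Thus $G_0\cap K=0$, and $\pi$ maps $G_0$ isomorphically onto $P$. ∎

## 7. Proofs of Theorem 2 and Corollary 3

**Proof of Theorem 2.** Suppose $\mathcal V$ contains some $\mathbb F_p[t]$. Then it contains the finite ring $\mathbb F_p[t]/(t^3)$, whose radical has nonzero square, and it is nullary by Proposition 3.2. If $\mathcal V$ contains no $\mathbb F_p[t]$, apply Propositions 5.1 and 6.1. ∎

**Proof of Corollary 3.** (1) Suppose the identity holds. For $x,y\in J(R)$, the elements $x^{n-1}-1$ and $y^{n-1}-1$ are units, so $xy=0$. Theorem 2 shows that the variety is unitary.

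Conversely, suppose the variety is unitary. By Proposition 3.2 and Lemma 4.1, $F=F(x,y)$ is finite, and by Theorem 2, $J(F)^2=0$. The ring $F/J(F)$ is a finite product of finite fields, so it satisfies $z^n=z$ for some $n\ge2$. Hence $(x^n-x)(y^n-y)=0$ in $F$.

(2) Let $R$ be finite. A nilpotent non-unital subring $B\subseteq R$ lies in the radical of $\mathbb Z1+B$. So if $R$ generates a unitary variety, then $B^2=0$.

Conversely, suppose $B^2=0$ for every such $B$. Each finite member of the variety is a quotient of a subring $A$ of a finite power of $R$. The coordinate projections of $J(A)$ are nilpotent non-unital subrings of $R$, so $J(A)^2=0$. This property passes to quotients of finite rings, and Theorem 2 applies.

For the examples, the nilradical of $\mathbb Z/m$ has square zero exactly when $m$ is cube-free. A nilpotent non-unital subring of $M_k(\mathbb F_q)$ is conjugate into the strictly upper triangular matrices, and these have zero multiplication exactly when $k\le2$. ∎
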